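# A short proof that roots are unique up to conjugacy in genus one mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti and Paris proved that, in the mapping class group of a genus one surface with non-empty boundary, $f^m=g^m$ implies that $f$ and $g$ are conjugate. We give a short proof from classical facts and three brief lemmas. The proof also allows fixed marked points, and we answer their question about marked points that may be permuted.

## 1. Introduction

Let $\Sigma$ be a compact connected oriented surface, and let $P$ be a finite, possibly empty, set of interior points. Let $\mathrm{PMod}(\Sigma,P)$ be the group of isotopy classes of orientation-preserving homeomorphisms of $\Sigma$ that fix $\partial\Sigma\cup P$ pointwise.

**Theorem.** *Suppose that $\Sigma$ has genus one and non-empty boundary. If $f,g\in\mathrm{PMod}(\Sigma,P)$ satisfy $f^m=g^m$ for some $m\ge1$, then $f$ and $g$ are conjugate in $\mathrm{PMod}(\Sigma,P)$.*

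### Previous work

González-Meneses [GM] proved the corresponding statement for braid groups, which Makanin had conjectured. Lee and Lee [LL] extended it to partially pure braid groups and to some Artin groups.

The case $P=\emptyset$ of the Theorem is the main uniqueness theorem of Bonatti and Paris [BP, Theorem 3.6]. They also showed that it fails in every genus at least two [BP, Corollary 4.3].

I know of no earlier proof in genus one other than theirs, which they describe as "long and tedious". It treats four configurations of the canonical reduction system separately and rests on thirteen lemmas (7.1–7.13). It also uses:

- the theorem of González-Meneses;
- the identification of the mapping class group of the two-holed torus with $B_4\times\mathbb Z$;
- explicit relations between Dehn twists on the three-holed and four-holed tori;
- the bi-orderability of pure braid groups;
- a separate theorem on roots of pseudo-Anosov classes, proved by studying separatrices.

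### What is new

The main contribution is the proof, which needs none of the five ingredients just listed. As in [GM] and [BP], we cut along the canonical reduction system of $f^m$, compare $f$ and $g$ on each piece, and glue. Three observations make this short.

1. The abelianization $\mathrm{SL}_2(\mathbb Z)\to\mathbb Z/12$ takes the same value on $f$ and $g$, and it separates the conjugacy classes of finite order. It plays the role that the exponent sum plays in [GM].
2. Every piece is a punctured disc, annulus or torus. In all three cases the finite-order maps that occur have the form $z\mapsto\zeta z$ on $\mathbb C/\Lambda$. One lemma about this classical model handles every piece, periodic or pseudo-Anosov.
3. Gluing is a single computation in a permutation lattice, independent of the configuration of the curves. The case of two exchanged curves appears at the end of [BP].

The extension to $P\ne\emptyset$ costs nothing. Section 5, which is not needed for the Theorem, gives a criterion for $f=g$ and answers Question 2 of [BP].

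## 2. Notation and classical facts

From now on $\Sigma$ has genus one and non-empty boundary, and $G=\mathrm{PMod}(\Sigma,P)$. Collapse each boundary circle to a point. This gives a torus $T$ with a non-empty finite set $Q$, consisting of $P$ and the new points. An element $u\in G$ induces a homeomorphism of $T$ fixing $Q$ pointwise, up to isotopy. We write $u_*\in\mathrm{SL}_2(\mathbb Z)$ for its action on $H_1(T)$.

A *punctured surface* is a closed connected oriented surface minus finitely many points, with negative Euler characteristic. Its mapping classes preserve orientation and may permute the punctures.

A *multicurve* $\Delta$ is a possibly empty union of disjoint simple closed curves in $T\setminus Q$ that are pairwise non-isotopic in $T\setminus Q$, none of which bounds a disc containing at most one point of $Q$. Its *pieces* are the components of $T\setminus(Q\cup\Delta)$. They are punctured surfaces. If $u\in G$ preserves $\Delta$ up to isotopy, we represent it by a homeomorphism preserving $\Delta$. If it also preserves a piece $S$, we write $u_S$ for the induced mapping class of $S$.

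We use the following facts. The first five hold in every genus.

**(F1) Canonical reduction** ([BLM]; [FM, §13.2 and Corollary 13.3]). For each $h\in G$ there is a multicurve $\Delta$, preserved by every element that commutes with $h$, such that some positive power of $h$ preserves each piece and induces on it either the identity or a pseudo-Anosov class.

**(F2) Cutting** ([FM, Lemma 3.17, Propositions 3.19 and 3.20]). The maps $u\mapsto u_S$ are well-defined homomorphisms. The Dehn twists about the components of $\Delta$ and of $\partial\Sigma$ form a basis of a free abelian subgroup $K\le G$. If $u$ preserves $\Delta$ and each piece, and $u_S=1$ for every piece $S$, then $u\in K$.

**(F3) Centralizers** ([Mc]; [Iv, Chapter 8]). A pseudo-Anosov class of a punctured surface generates an infinite cyclic subgroup of finite index in its centralizer.

**(F4) Realization** ([FM, Theorem 7.1]). A finite-order mapping class of a punctured surface is represented by a holomorphic automorphism, for some complex structure on the underlying closed surface.

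**(F5) Generation** ([FM, Chapter 4]). A mapping class of a punctured surface that fixes every puncture is a product of Dehn twists and their inverses.

**(F6) The torus** ([FM, §3.6]; [Se, §I.4]). The mapping class group of the one-holed torus is $\langle s,t\mid sts=tst\rangle$, whose abelianization is $\mathbb Z$. The group $\mathrm{SL}_2(\mathbb Z)$ is the amalgam $\mathbb Z/4*_{\mathbb Z/2}\mathbb Z/6$, and each of its finite-order elements is conjugate into a factor.

## 3. Three lemmas

**Lemma 1 (the matrices).** *Let $f,g\in G$ satisfy $f^m=g^m$ with $m\ge 1$, and put $A=f_*$ and $B=g_*$.*

*(a) If $A$ and $B$ have finite order, then they are conjugate in $\mathrm{SL}_2(\mathbb Z)$.*

*(b) If $A^{-1}B$ has finite order, then $A=B$.*

*(c) If $A$ and $B$ preserve a common rank one subgroup of $H_1(T)$, then $A=B$.*

*Proof.* Define $\chi:\mathrm{SL}_2(\mathbb Z)\to\mathbb Z/12$ by sending generators of the factors $\mathbb Z/4$ and $\mathbb Z/6$ to $3$ and $2$ respectively. It is injective on the union of the two factors. So, by (F6), two finite-order matrices with the same value of $\chi$ are conjugate.

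Forget $P$ and cap all boundary components but one with discs. This shows that $u\mapsto\chi(u_*)$ factors through the mapping class group of the one-holed torus, and hence through its abelianization $\mathbb Z$. Since $f^m=g^m$, the images of $f$ and $g$ in $\mathbb Z$ are equal. Thus $\chi(A)=\chi(B)$.

This proves (a). It also proves (b), since $A^{-1}B$ is then conjugate to $I$. In (c), both matrices have the form $\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ in a suitable basis. They therefore commute, so $(A^{-1}B)^m=I$ and (b) applies. ∎

**Lemma 2 (the pieces).** *Each piece $S$ of a multicurve $\Delta$ can be written as $R\setminus X$, where $R$ is an open disc, an open annulus or a torus, $X$ is finite, and $H_1(R)$ is a subgroup of $H_1(T)$, in such a way that the following holds. If $u\in G$ preserves $\Delta$, then it preserves $S$, and $u_S$ fixes each point of $X$ and acts on $H_1(R)$ as $u_*$ does.*

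*Proof.* Each separating curve of $\Delta$ bounds a unique open disc in $T$, and any two of these discs are nested or disjoint. The complement in $T$ of the non-separating curves of $\Delta$ is either $T$ or a disjoint union of essential open annuli. Call these discs, and the components of this complement, *regions*.

By the definition of a multicurve, every region meets $Q$, and different discs contain different subsets of $Q$. Since $u$ fixes $Q$ pointwise, it preserves every region.

Each piece $S$ is obtained from a region by deleting the points of $Q$ and the closures of the maximal disc regions properly contained in it. Collapse each of these closed discs to a point, and call the result $R$. This changes neither the topological type nor the homology of the region. Let $X$ consist of the new points and the remaining points of $Q$ in the region. Then $S=R\setminus X$, and $u$ induces a homeomorphism of $R$ with the stated properties. ∎

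The ends of $R$ count as punctures of $S$. If $R$ is an annulus, $u_S$ may exchange them.

**Lemma 3 (finite order).** *Let $S=R\setminus X$ be a punctured surface, where $R$ is an open disc, an open annulus or a torus, and $X$ is finite. Let $\varphi,\psi$ be finite-order mapping classes of $S$ that fix each point of $X$.*

*(a) If $\varphi$ acts trivially on $H_1(R)$, then $\varphi=1$.*

*(b) Suppose that the actions of $\varphi$ and $\psi$ on $H_1(R)$ are equal or, when $R$ is a torus, conjugate in $\mathrm{SL}_2(\mathbb Z)$. Then $\psi=\xi\varphi\xi^{-1}$ for some mapping class $\xi$ that fixes every puncture of $S$.*

*Proof.* Since $S$ has negative Euler characteristic, $X$ is non-empty, and $|X|\ge2$ if $R$ is a disc. Fix $x_0\in X$.

By (F4) and uniformization, there is an orientation-preserving homeomorphism $\alpha:R\to\mathbb C/\Lambda$ with $\alpha(x_0)=0$ that turns a representative of $\varphi$ into a holomorphic automorphism. Here $\Lambda\cong H_1(R)$ is a discrete subgroup of $\mathbb C$ of rank $0$, $1$ or $2$. The automorphism fixes $\alpha(X)$ pointwise. In particular it fixes $0$, so it is $z\mapsto\zeta z$ with $\zeta\Lambda=\Lambda$.

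(a) We have $\zeta=1$. This is clear if $\Lambda\ne0$, and it follows from $|X|\ge2$ if $\Lambda=0$.

(b) By (a), we may assume that both actions are non-trivial. Then $\Lambda\neq0$ and $\zeta\ne1$. Choose in the same way a model $\beta:R\to\mathbb C/\Lambda'$, $z\mapsto\zeta'z$, for $\psi$.

There is an orientation-preserving $\mathbb R$-linear automorphism of $\mathbb C$ that carries $\Lambda'$ to $\Lambda$ and conjugates multiplication by $\zeta'$ to multiplication by $\zeta$. In rank two this is the hypothesis, and in rank one it holds because $\zeta=\zeta'=-1$. Composing $\beta$ with it, we may assume that $\Lambda'=\Lambda$ and $\zeta'=\zeta$.

It remains to match the marked points. Both $\alpha(X)$ and $\beta(X)$ lie in the group of fixed points
$$V=\{z\in\mathbb C/\Lambda:\zeta z=z\}\cong\Lambda/(1-\zeta)\Lambda .$$
In rank one, $|V|=2$. In rank two, $|V|=|1-\zeta|^2\le4$, with equality only for $\zeta=-1$.

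Every permutation of $V$ fixing $0$ is induced by an orientation-preserving homeomorphism of $\mathbb C/\Lambda$ that commutes with $\zeta$. If $|V|\le3$, use $z\mapsto\pm z$. If $|V|=4$, use the linear action of $\mathrm{SL}_2(\mathbb Z)$, which commutes with $-1$ and maps onto $\mathrm{SL}_2(\mathbb F_2)=\mathrm{Sym}(V\setminus\{0\})$.

Choose such a homeomorphism $N$ with $N\alpha=\beta$ on $X$. Then $\xi=\beta^{-1}N\alpha$ fixes $X$ pointwise and conjugates $\varphi$ to $\psi$. If $R$ is an annulus and $\xi$ exchanges its ends, replace $\xi$ by $\xi\varphi$, which fixes them. ∎

## 4. Proof of the Theorem

Put $h=f^m=g^m$, $A=f_*$ and $B=g_*$, and take $\Delta$ from (F1). Both $f$ and $g$ commute with $h$, so they preserve $\Delta$. By Lemma 2 they preserve each piece $S=R\setminus X$, and $f_S^m=g_S^m=h_S$. After replacing $m$ by a multiple, we may assume that each $h_S$ is pseudo-Anosov or the identity.

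**Step 1. If $h_S$ is pseudo-Anosov, then $f_S=g_S$.**

The centralizer $C$ of $h_S$ contains $f_S$ and $g_S$. By (F3), its central subgroup $\langle h_S\rangle\cong\mathbb Z$ has finite index $n$. Hence $w\mapsto w^n$ is a homomorphism $C\to\langle h_S\rangle$, namely the transfer [Ro, §10.1]. It agrees on $f_S^m$ and $g_S^m$, and therefore on $f_S$ and $g_S$. Thus $(f_S^{-1}g_S)^n=1$.

The class $f_S^{-1}g_S$ acts trivially on $H_1(R)$. This is clear for a disc, follows from Lemma 1(c) for an annulus, and follows from Lemma 1(b) for a torus. By Lemma 3(a), $f_S=g_S$.

**Step 2. After conjugating $f$, we may assume that $f_S=g_S$ for every piece.**

Suppose that $h_S=1$, so that $f_S$ and $g_S$ have finite order. They satisfy the hypothesis of Lemma 3(b). This is clear for a disc, follows from Lemma 1(c) for an annulus, and follows from Lemma 1(a) for a torus. So $g_S=\xi f_S\xi^{-1}$, where by (F5) $\xi$ is a product of Dehn twists about curves in $S$ and their inverses.

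The same product of twists defines an element of $G$ that preserves $\Delta$, induces $\xi$ on $S$, and induces the identity on the other pieces. This element commutes with $h$, because $h_S=1$ implies that $h$ fixes each of the twisting curves up to isotopy.

Let $x$ be the product of these elements over all pieces with $h_S=1$. Then $(xfx^{-1})^m=h$, and, using Step 1, $xfx^{-1}$ agrees with $g$ on every piece. Replace $f$ by $xfx^{-1}$.

**Step 3. Gluing.**

By (F2), $g=af$ for some $a\in K$. Conjugation by $f$ is an automorphism $\sigma$ of $K$ that permutes its basis of twists. We have
$$f^m=g^m=a\,\sigma(a)\cdots\sigma^{m-1}(a)\,f^m,$$
so $a\,\sigma(a)\cdots\sigma^{m-1}(a)=1$.

Fix a $\sigma$-orbit in the basis. The $m$ factors of this product have the same exponent sum over that orbit, so this sum is $0$. As this holds for every orbit, $a$ lies in the subgroup generated by the elements $\tau\,\sigma(\tau)^{-1}$ with $\tau$ in the basis. That is, $a=b\,\sigma(b)^{-1}$ for some $b\in K$. Therefore
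$$bfb^{-1}=b\,\sigma(b)^{-1}f=af=g. \qquad ∎$$

## 5. Two complements

**Corollary 1.** *In the Theorem, if $\operatorname{tr}f_*\notin\{-2,-1,0,1\}$, then $f=g$.*

*Proof.* The hypothesis says that no eigenvalue of $f_*$ is a root of unity other than $1$. So in Step 2 the finite-order class $f_S$ acts trivially on $H_1(R)$. By Lemma 3(a) it is trivial, as is its conjugate $g_S$, and we may take $x=1$.

Moreover, $f$ preserves every region of Lemma 2. It does not exchange the ends of an annular region, since $-1$ is not an eigenvalue of $f_*$. Hence it preserves each curve of $\Delta$. In Step 3 we then have $\sigma=\mathrm{id}$, so $a=1$. ∎

Let $\mathrm{Mod}(\Sigma,P)$ be the larger group in which the points of $P$ may be permuted. Question 2 of [BP] asks whether roots are unique up to conjugacy in this group when $P\neq\emptyset$.

**Corollary 2.** *Let $\Sigma$ have genus one and non-empty boundary. Roots are unique up to conjugacy in $\mathrm{Mod}(\Sigma,P)$ if and only if $|P|\le1$.*

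*Proof.* If $|P|\le1$, the group is $\mathrm{PMod}(\Sigma,P)$ and the Theorem applies.

Suppose that $|P|\ge2$. Let $E$ be $\mathbb R^2/\mathbb Z^2$ minus a small round open disc about $0$. Define a homeomorphism $\theta$ of $E$ as follows. Outside a thin collar of $\partial E$ it is $z\mapsto-z$. On the collar it rotates the concentric circles by an angle that decreases from $\pi$ to $0$ as they approach $\partial E$. Then $\theta^2$ is a boundary twist supported in the collar.

Mark two points of $E$ outside the collar, in two ways: either two points of order two, or two distinct points $z$ and $-z$. These two marked surfaces are homeomorphic relative to the collar. So on the one-holed torus with two marked points, the boundary twist has one square root that fixes the points and another that exchanges them.

Embed this marked surface in $(\Sigma,P)$ as a subsurface containing exactly two points of $P$, and extend both roots by the identity. They have the same square. They are not conjugate, because exactly one of them acts trivially on $P$. ∎
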